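\documentclass[onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm,esint,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{Exact amplitudes in the large time asymptotics of impenetrable lattice anyons\\ with general dispersion and occupation function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the dynamical two-point function of impenetrable anyons on a chain, with a smooth dispersion and a smooth occupation function. We factorize it exactly into an explicit Szeg\H{o} factor and a minor of a product of Hankel operators. From this we prove its large time asymptotics, including the constant, for any number of stationary momenta of any finite order. Each stationary momentum contributes a universal factor: a Barnes function at a simple point and an Airy-type determinant at a point of even order. For the thermal nearest-neighbour gas this covers the space-like region, the time-like region and the light cone, with uniform errors. The effective form factor formula is confirmed in the space-like region. In the time-like region it misses the relative weight of the two waves, so no value of its undetermined constant makes it exact.
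\end{abstract}

\maketitle

\section{Introduction}

Impenetrable one-dimensional gases are among the few many-body systems whose real-time correlators are known exactly at finite temperature. The answers are Fredholm determinants with oscillating kernels, whose large time behaviour has to be extracted separately. For the Bose gas \cite{IIKV}, its anyonic deformation \cite{PKA} and the XX chain \cite{IIKS93,Jie}, the Riemann--Hilbert (RH) method gave decay rates and power laws but left an overall constant undetermined. For the XX chain outside the light cone the constant was found in Ref.~\cite{GKS}. At finite temperature and in the presence of a stationary momentum it was obtained recently by G\"ohmann, Kozlowski and Minin \cite{GKM}, see also Refs.~\cite{GKMW,LZWQ,Gam}. These recent works treat the continuum with one nondegenerate stationary point, and their rigorous results need analytic data. On a lattice there are several stationary points, and they merge on the light cone.

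For lattice anyons the best available description is due to Zhuravlev, Naichuk, Iorgov and Gamayun \cite{ZNIG}. They applied the heuristic method of effective form factors \cite{GIZ} to the thermal gas with nearest-neighbour hopping. Their time-like formula contains an unknown constant $R_\infty$ on each ray, and the light cone is not treated.

Here we prove the asymptotics and determine all constants. We allow any smooth dispersion, any smooth occupation function, and stationary momenta of any finite order. The idea is to remove the effective tau function from the correlator exactly, before taking any limit. What remains is a determinant which stays nonzero as its coupling constant is switched off. Integration over this coupling gives the constant term.

Section~\ref{sec:model} fixes the model and Sec.~\ref{sec:fact} derives the factorization. Section~\ref{sec:asym} states the general asymptotic formula and applies it to the three regions. Section~\ref{sec:sum} compares the results with earlier ones. The Appendices contain the RH analysis and the evaluation of the universal factors.

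\section{Model}\label{sec:model}

Anyons with statistical parameter $\kappa$ are built from fermions as $a_j^\dagger=c_j^\dagger\exp(i\pi\kappa\sum_{k<j}c_k^\dagger c_k)$. Let the fermions have dispersion $\varepsilon(p)$ and occupation function $n(p)$. By the \emph{thermal gas} we mean the case studied in Ref.~\cite{ZNIG},
\begin{equation}\label{thermal}
\varepsilon(p)=h-\cos p,\qquad n(p)=\frac1{e^{\beta\varepsilon(p)}+1}.
\end{equation}
Put $\phi(p)=xp-t\varepsilon(p)$ with $x\in\mathbb Z$ and $t\ge0$. The average of $a^\dagger_x(t)a_0(0)$ is \cite{Patu,ZNIG}
\begin{equation}\label{Gdef}
G_-(x,t)=\det(1+\hat W+\delta\hat W)-\det(1+\hat W),
\end{equation}
where the operators act on $L^2[-\pi,\pi]$ with kernels
\begin{gather}
W(p,q)=\frac{e_-(p)e_-(q)}{2\pi}\,e^{\frac{i(p-q)}2}\,\frac{e(p)-e(q)}{\sin\frac{p-q}2},\qquad
\delta W(p,q)=\frac{e_-(p)e_-(q)}{2\pi},\\
e_-=\sqrt n\,e^{-i\phi/2},\qquad
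e(p)=\sin^2\frac{\pi\kappa}2\fint\frac{dq}{2\pi}e^{i\phi(q)}\cot\frac{q-p}2+\frac{\sin\pi\kappa}2e^{i\phi(p)}.\label{edef}
\end{gather}
Momentum integrals without limits run over a period, and $\av f=\int f\,dp/2\pi$.

We study \eqref{Gdef} for real periodic $C^\infty$ functions $\varepsilon$ and $n$ with $0<n<1$, and for $0<|\kappa|\le1$. Set
\begin{equation}
\omega=e^{i\pi\kappa},\qquad \alpha=\omega-1,\qquad a=1+\alpha n,\qquad \gamma=1-|a|^2=|\alpha|^2n(1-n).
\end{equation}
We assume throughout that $\gamma(p)<1$ for all $p$. This is automatic for $|\kappa|<1$. For the thermal XX chain, $\kappa=1$, it means $|h|>1$. The values of $a$ fill a segment that avoids zero, so $\log a$ is smooth and periodic. We define
\begin{equation}
\mu=-\frac{\log(1-\gamma)}{2\pi},\qquad \nu_+=\frac{\log a}{2\pi i},\qquad \nu_-=\nu_+-i\mu,\qquad L(p)=\log\Big|2\sin\frac p2\Big|.
\end{equation}
The functions $\nu_\pm$ are the phase shifts of Ref.~\cite{ZNIG}.

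Both $\det(1+\hat W)$ and $G_-$ are invariant under the reflection
\begin{equation}\label{mirror}
(x,\kappa,\varepsilon(p),n(p))\to(-x,-\kappa,\varepsilon(-p),n(-p)).
\end{equation}
Indeed, the new kernel at $(-p,-q)$ is $e^{-i(p-q)}W(p,q)$, which is similar to $W$. It also equals $W(p,q)-\frac i\pi e_-(p)e_-(q)[e(p)-e(q)]$, and terms proportional to $e_-$ in either variable do not change the bordered determinant \eqref{Gdef}. For the thermal gas we may therefore take $x\ge0$.

\section{Exact factorization}\label{sec:fact}

\subsection{Tau function and Hankel operators}

Let $P$ project onto the modes $e^{ikp}$ with $k\ge1$, and let $Q=1-P$. Functions act by multiplication. For smooth $f,g$ the commutator $[P,g]$ is of trace class, and a check on Fourier modes gives
\begin{equation}\label{trace}
\tr f[P,g]=-i\av{fg'}.
\end{equation}
Introduce
\begin{gather}
Y_+(p)=\fint\nu_+(q)\cot\frac{q-p}2\,dq,\qquad \rho_1=ne^{-Y_+-i\phi},\qquad \rho_2=\gamma/\rho_1,\\
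H=Q\rho_2P\rho_1Q,\qquad D=\det(1-H),\qquad b=\av{\rho_1(1-H)^{-1}1},\\
\log K=i\int\nu_+\phi'\,dp+\iint\nu_+'(p)\nu_+'(q)L(p-q)\,dp\,dq.\label{Kdef}
\end{gather}

\begin{theorem}\label{th1}
For all $x$ and $t$, $\det(1+\hat W)=KD$. If $D\neq0$, then $G_-=KDb$.
\end{theorem}

Dropping $H$ leaves $KT$ with $T(x,t)=\av{\rho_1}$. This is the tau function of Ref.~\cite{ZNIG} with phase shift $\nu_+$. For $t=0$ the first identity is the Geronimo--Case--Borodin--Okounkov formula \cite{BO}, whose relation to effective form factors is discussed in Ref.~\cite{GZ}. Our proof uses Wiener--Hopf factorization, in the spirit of Ref.~\cite{BW}.

\subsection{Proof of the factorization}

Write $E=e^{i\phi}$ and let a tilde denote conjugation, $\tilde P=E^{-1}PE$. The operator $[f,Q]$ has kernel $e^{i(p-q)/2}[f(p)-f(q)]/(4\pi i\sin\frac{p-q}2)$, so $\hat W=e_-[2ie,Q]e_-$. The principal value integral in \eqref{edef} multiplies the mode $k$ by $i\operatorname{sign}k$. Hence $2ie$ has the positive modes of $\alpha E$ and the negative modes of $-\bar\alpha E$, and
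\begin{equation}
X\equiv e_-(1+\hat W)e_-^{-1}=1+\alpha n\tilde PQ+\bar\alpha n\tilde QP.
\end{equation}
Let $U=Q+\omega P$. Using $\omega\bar\alpha=-\alpha$ and $\tilde PQ-\tilde QP=\tilde P-P$ we get
\begin{equation}\label{XU}
XU=1+\alpha(1-n)P+\alpha n\tilde P=a(1+f_1P+f_2\tilde Q),\qquad f_1=\frac\omega a-1,\quad f_2=\frac1a-1.
\end{equation}
Thus $X=1-n+n\tilde UU^{-1}$, and $\det X$ is the free-fermion average of two strings for any $\varepsilon$ and $n$.

Split $l=\log a$ into $l_>=Pl$ and $l_<=Ql$, and put $a_\gtrless=e^{l_\gtrless}$, $a_0=e^{\av l}$. Then $e^{-Y_+}=a_</(a_0a_>)$. Since $Pl_<Q=Ql_>P=0$, the operator $A=l_>P-l_<Q=lP-l_<$ satisfies
\begin{equation}
aP+Q=e^{l_<}e^{A},\qquad Q+a^{-1}P=e^{-l_<}e^{-A}.
\end{equation}
So $a(1+f_2\tilde Q)=a\tilde P+\tilde Q$ and $(1+f_1P)U^{-1}=Q+a^{-1}P$ are invertible, and \eqref{XU} becomes
\begin{equation}
X=e^{l_<}e^{\tilde A}\,\mathcal M\,e^{-l_<}e^{-A},\qquad
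\mathcal M=1-(1+f_2\tilde Q)^{-1}f_2\tilde Q\cdot\tilde Qf_1P(1+f_1P)^{-1}.
\end{equation}
Here $\tilde Qf_1P$ is of trace class. Multiplying out shows that
\[
P(1+f_1P)^{-1}=\omega^{-1}a_>Pa_<,\qquad (1+f_2\tilde Q)^{-1}f_2\tilde Q=f_2a_<\tilde Qa_>.
\]
By cyclicity and $\alpha^2/\omega=-|\alpha|^2$,
\begin{equation}
\det\mathcal M=\det\big(1-\tilde Q\,\omega^{-1}f_1a_>^2\,P\,f_2a_<^2\,\tilde Q\big)=\det(1-\tilde H)=D.
\end{equation}
For the other factors we use two standard identities \cite{Ehr}: $\det(e^Ae^Be^{-A}e^{-B})=e^{\tr[A,B]}$ if $[A,B]$ is of trace class, and $\det(e^{-A}e^B)=e^{\tr(B-A)}$ if $B-A$ is. With \eqref{trace} they give
\begin{equation}
\det(e^{-l_<}e^{-A}e^{l_<}e^{\tilde A})=\exp\big(\tr\, l[l_<,P]+\tr\, lE^{-1}[P,E]\big)=\exp\Big(\sum_{k\ge1}kl_kl_{-k}+\av{l\phi'}\Big).
\end{equation}
This equals $K$, because $L(p)=-\sum_{k\ge1}k^{-1}\cos kp$.

If $D\ne0$, the rank one perturbation gives $G_-=KD\av{X^{-1}nE^{-1}}=KD\av\psi$, where $XU\psi=nE^{-1}$. Put $u=(1+\alpha QE\psi)/a_<$, so that $Qu=u$. Multiplying the equation for $\psi$ by $1/a_>$ and by $\alpha E/a_<$ gives, respectively,
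\begin{equation}
a_<Q\psi+\omega a_>^{-1}P\psi=a_0\rho_1u,\qquad
a_>(\alpha PE\psi-1)+u+\alpha^2(1-n)Ea_<^{-1}P\psi=0.
\end{equation}
The first relation yields $\av\psi=\av{\rho_1u}$ and $P\psi=\omega^{-1}a_0a_>P\rho_1u$. Applying $Q$ to the second then yields $(1-H)u=1$. Hence $\av\psi=b$, and Theorem~\ref{th1} is proved.

\section{Asymptotic behaviour of the correlation function}\label{sec:asym}

\subsection{Stationary momenta and universal factors}

Fix a velocity $v$ for which $\varepsilon'(p)=v$ has at least one solution. Assume that all solutions $p_j$ have finite multiplicities $m_j$. We let $t\to\infty$ with
\begin{equation}\label{window}
|x-vt|\le Ct^{1/(1+\max m_j)}.
\end{equation}
The local data at $p_j$ are
\begin{equation}
\xi_j=\operatorname{sign}\phi^{(m_j+1)}(p_j),\qquad
\ell_j=\bigg|\frac{m_j!}{\phi^{(m_j+1)}(p_j)}\bigg|^{1/(m_j+1)},\qquad s_j=\ell_j(x-vt).
\end{equation}
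The $s_j$ are bounded and $\ell=\max\ell_j$ tends to zero. In the variable $\zeta=(p-p_j)/\ell_j$ the phase $\phi(p)-\phi(p_j)$ is close to
\begin{equation}\label{theta}
\theta(\zeta)=s\zeta+\xi\frac{\zeta^{m+1}}{m+1}
\end{equation}
with $(m,\xi,s)=(m_j,\xi_j,s_j)$.

Let $\Omega=\{p:\varepsilon'(p)>v\}$. The effective phase shift $\nu$ equals $\nu_-$ on $\Omega$ and $\nu_+$ elsewhere. Its jump at $p_j$ is $\delta_j=i\xi_j\mu(p_j)$ for odd $m_j$ and $\delta_j=0$ for even $m_j$. With $\nu'$ the derivative away from the jumps, define
\begin{gather}
Y_j=-2\int\nu'(q)L(q-p_j)\,dq-2\sum_{k\ne j}\delta_kL(p_k-p_j),\\
\begin{split}
\log\mathcal Z={}&\iint\nu'(p)\nu'(q)L(p-q)\,dp\,dq+2\sum_j\delta_j\int\nu'(q)L(q-p_j)\,dq\\
&+\sum_{j\ne k}\delta_j\delta_kL(p_j-p_k)-\int\nu\,\frac{n'}n\,dp .
\end{split}\label{Zdef}
\end{gather}

\begin{theorem}\label{th2}
There are functions $\cT\neq0$ and $\cA$ of $(m,\xi,s,\gamma)$ alone, defined in \eqref{localdef}, with the following property. If $\cT_j,\cA_j$ are their values at $(m_j,\xi_j,s_j,\gamma(p_j))$, then in the window \eqref{window}
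\begin{gather}
\det(1+\hat W)=\mathcal Z\,e^{i\int\nu\phi'dp}\prod_j\ell_j^{\delta_j^2}\cT_j\;\big[1+O(\ell\log^2t)\big],\label{mainD}\\
\frac{G_-(x,t)}{\det(1+\hat W)}=\sum_jn(p_j)\,e^{-i\phi(p_j)-Y_j}\,\ell_j^{1+2\delta_j}\cA_j+O(\ell^2\log t).\label{mainb}
\end{gather}
For $m=1$, with $\delta=i\xi\mu$, the Barnes function $\mathsf G$ and principal branches,
\begin{equation}\label{simple}
\cT=\frac{\mathsf G(1+\delta)}{(2\pi)^{\delta/2}}(i\xi)^{-\delta^2/2}e^{-\mu s^2/2},\qquad
\cA=\frac{\Gamma(1+\delta)}{\sqrt{2\pi}}(i\xi)^{-1/2-\delta}e^{i\xi s^2/2}.
\end{equation}
For even $m$, let $\mathrm{Ai}_m(y)=\int_{\mathbb R}\frac{d\zeta}{2\pi}e^{iy\zeta+i\zeta^{m+1}/(m+1)}$ and let $\hat A$ have kernel $\mathrm{Ai}_m(\xi s+y+y')$ on $L^2(0,\infty)$. Then
\begin{equation}\label{even}
\cT=\det(1-\gamma\hat A^2),\qquad \cA=\big[(1-\gamma\hat A^2)^{-1}\mathrm{Ai}_m(\xi s+\cdot)\big](0).
\end{equation}
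\end{theorem}

The proof is given in the Appendices. The power of $t$ in \eqref{mainD} is $-\sum_j\delta_j^2/(m_j+1)$, so it depends on the orders of the stationary points as well as on the jumps. For example, $\varepsilon=h-\cos p+\frac14\cos2p$ at $x=0$ has a triple point at $p=0$ and a simple one at $p=\pi$. The power is then $\mu(0)^2/4+\mu(\pi)^2/2$.

For the thermal gas we measure the distance from the light cone by
\begin{equation}
\Lambda=|x-t|^{3/2}(x+t)^{-1/2}.
\end{equation}
The next three subsections treat large $\Lambda$ with $x>t$, large $\Lambda$ with $x<t$, and bounded $\Lambda$. Together they cover every way of sending $(x,t)$ to infinity.

\subsection{Space-like region}

\begin{theorem}
For the thermal gas, uniformly for $x>t\ge0$ and large $\Lambda$,
\begin{equation}\label{space}
G_-(x,t)=K\Big[T(x,t)+O\big(e^{-c\Lambda}\sup_{k\ge0}|T(x+k,t)|\big)\Big],\qquad c>0.
\end{equation}
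\end{theorem}

\begin{proof}
The entries of $P\rho_1Q$ and $Q\rho_2P$ are the Fourier coefficients $(\rho_1)_k=T(x+k,t)$ and $(\rho_2)_{-k}$ with $k\ge1$. Shift their contours to $\operatorname{Im}p=\mp y$, where $y=c_0\sqrt{1-t/x}$ and $c_0$ is small enough to stay in the strip of analyticity. Then $xy-t\sinh y\ge c\Lambda$, and for $k\ge0$ both coefficients are at most
\[
Ce^{-ky-c\Lambda}\av{e^{-t(1-\sin p)\sinh y}}\le C(1+ty)^{-1/2}e^{-ky-c\Lambda}\le Cy\,e^{-ky-c\Lambda}.
\]
Both Hilbert--Schmidt norms and $\sum_{k\ge0}|T(x+k,t)|$ are therefore $O(e^{-c\Lambda})$. Hence $D=1+O(e^{-c\Lambda})$, and $b-T=\av{\rho_1(1-H)^{-1}Q\rho_2P\rho_1}$ is bounded by $C\sum_{k\ge0}|T(x+k,t)|^2$. Theorem~\ref{th1} gives \eqref{space}.
\end{proof}

This justifies the space-like formula of Ref.~\cite{ZNIG}, where the pole and saddle point asymptotics of $T$ can be found.

\subsection{Time-like region}

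When all stationary points are simple we can take $v=x/t$, so that $s_j=0$.

\begin{theorem}\label{th4}
If all $p_j$ are simple, then, with $\phi_j''=\phi''(p_j)$,
\begin{equation}\label{time}
G_-=\mathcal Z\,e^{i\int\nu\phi'dp}\prod_j\frac{\mathsf G(1+\delta_j)}{(2\pi)^{\delta_j/2}(i\phi_j'')^{\delta_j^2/2}}
\bigg[\sum_j\frac{\Gamma(1+\delta_j)}{\sqrt{2\pi}}\,\frac{n(p_j)e^{-i\phi(p_j)-Y_j}}{(i\phi_j'')^{1/2+\delta_j}}+O\Big(\frac{\log^2t}t\Big)\bigg],
\end{equation}
uniformly on compact sets of such $v$. For the thermal gas \eqref{time} holds uniformly for $0\le x<t$ and large $\Lambda$, with the remainder replaced by $O\big((t^2-x^2)^{-1/4}\Lambda^{-1/2}\log^2\Lambda\big)$.
\end{theorem}

The formula follows from \eqref{mainD}--\eqref{simple}. The uniformity is shown at the end of Appendix~\ref{app:proof}. For the thermal gas the data are
\begin{equation}
p_1=\arcsin v,\quad p_2=\pi-p_1,\quad \phi''_{1,2}=\mp\sqrt{t^2-x^2},\quad
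\delta_{1,2}=\pm\frac i{2\pi}\log\bigg[1-\frac{\sin^2\frac{\pi\kappa}2}{\cosh^2\frac{\beta(h\mp\sqrt{1-v^2})}2}\bigg].
\end{equation}

We now compare with Ref.~\cite{ZNIG}. Its exponential factor agrees with ours. The overall power in \eqref{time} is $t^{-(\delta_1^2+\delta_2^2)/2}$, as follows also from the Appendix of that paper. The main text of its arXiv version prints twice this exponent. With the exponent corrected, the formula proposed there reads
\begin{equation}\label{their}
G_-\approx R_\infty\,t^{-(\delta_1^2+\delta_2^2)/2}e^{i\int\nu\phi'dp}\,(T_1+T_2),\qquad
T_j=\frac{\Gamma(\frac12+\delta_j)}{2\pi}\,\frac{n(p_j)e^{-i\phi(p_j)-Y_j}}{(i\phi''_j/2)^{1/2+\delta_j}}.
\end{equation}

\begin{corollary}
Let $0<\kappa<1$, $\beta>0$, $h\ne0$ and $0\le v<1$. For no constant $R_\infty$ does \eqref{their} hold on the ray $x=vt$ with an error $o(t^{-1/2})$ in the last bracket.
\end{corollary}

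\begin{proof}
The $j$th term of the sum in \eqref{time} is $\Xi_jT_j$, where
\begin{equation}
\Xi_j=\frac{\sqrt\pi\,\Gamma(1+\delta_j)}{2^{\delta_j}\Gamma(\frac12+\delta_j)},\qquad |\Xi_j|^2=\pi\mu(p_j)\coth\pi\mu(p_j).
\end{equation}
So \eqref{their} would give $(\Xi_1-R)T_1+(\Xi_2-R)T_2=o(t^{-1/2})$ for some constant $R$. Each $t^{1/2}|T_j|$ is a nonzero constant. The ratio $T_2/T_1$ is proportional to $e^{ict}t^{-i\mu(p_1)-i\mu(p_2)}$ with real $c$, and has no limit along an arithmetic progression of times. This forces $\Xi_1=\Xi_2=R$. But $\mu(p_1)\ne\mu(p_2)$ for $h\neq0$, so $|\Xi_1|\ne|\Xi_2|$.
\end{proof}

The discrepancy is weak when the jumps are small or when one wave dominates.

\subsection{Light cone}

For the thermal gas at $v=1$ there is one stationary point, $p=\pi/2$, with $m=2$ and $\xi=1$. The set $\Omega$ is empty, so the prefactor in \eqref{mainD} reduces to $K\cT$. For bounded $s=(2/t)^{1/3}(x-t)$, Theorem~\ref{th2} gives
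\begin{equation}\label{cone}
G_-=K\,\cT(s)\bigg[\Big(\frac2t\Big)^{1/3}\frac{(-i)^xe^{iht-Y_+(\pi/2)}}{e^{\beta h}+1}\,\cA(s)+O\Big(\frac{\log^2t}{t^{2/3}}\Big)\bigg].
\end{equation}
Here $\cT,\cA$ are given by \eqref{even} with the usual Airy function and $\gamma=\sin^2\frac{\pi\kappa}2/\cosh^2\frac{\beta h}2$. By Ref.~\cite{TW} they are expressed through Painlev\'e II:
\begin{equation}
\cA''=s\cA+2\gamma\cA^3,\qquad \cA\sim\mathrm{Ai}(s)\ \ (s\to+\infty),\qquad \log\cT=-\gamma\int_s^\infty(y-s)\cA(y)^2dy.
\end{equation}
This provides a check of the constant. As $p_1$ and $p_2$ approach each other at fixed $s<0$, the factor before the bracket in \eqref{time}, divided by $K$, tends to
\[
\mathsf G(1+i\mu)\mathsf G(1-i\mu)\,(8|s|^{3/2})^{\mu^2}e^{-\frac43\mu|s|^{3/2}}.
\]
This is the known behaviour of $\cT(s)$ as $s\to-\infty$ \cite{BB}.

\section{Summary and Outlook}\label{sec:sum}

We obtained the large time asymptotics of the anyonic correlator, with its constant, for smooth dispersions and occupation functions and for stationary momenta of any finite order. For the thermal gas, Eqs.~\eqref{space}, \eqref{time} and \eqref{cone} contain no free parameter. They include the XX chain with $h>1$, whose time-like asymptotics was found in Ref.~\cite{Jie} up to a constant.

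The factor $\mathsf G(1+\delta)(2\pi)^{-\delta/2}(i\phi'')^{-\delta^2/2}$ of a simple point is the one found in the continuum in Ref.~\cite{GKM} and rederived from effective form factors in Ref.~\cite{Gam}. The counterpart of the ratio \eqref{mainb} is familiar from integrable wave equations. It was studied for the Ablowitz--Ladik lattice in Ref.~\cite{Yam}, and on the line with nonanalytic phases and degenerate points in Ref.~\cite{Do}. Those two works concern the solution of the RH problem, not the determinant \eqref{mainD}.

Some questions are left open. For odd $m\ge3$ we have characterized $\cT$ and $\cA$ only by a model RH problem. Our estimates are not uniform as $\max\gamma\to1$, so the XX chain with $|h|\le1$ is not covered. Neither are discontinuous occupation functions.

\appendix

\section{Riemann--Hilbert problems}\label{app:rh}

\emph{Resolvent.} We use the theory of integrable operators \cite{IIKS90} in the following form. Let $\sigma_+$ and $\sigma_-$ be the matrix units in positions $12$ and $21$. Let $\chi(p)$ be periodic, bounded and analytic off the real axis, with
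\begin{equation}\label{rhp}
\chi_+=\chi_-V,\qquad V=(1+\rho_1\sigma_+)(1-\rho_2\sigma_-),\qquad \chi(+i\infty)=1.
\end{equation}
Suppose that $\chi$ exists. Then $\det\chi=1$. If $(1-H)u=f$ with $u,f$ in the range of $Q$, put $y=P\rho_1u$. The rows $m_+=(-P\rho_2y,\,y)$ and $m_-=(u,\,-Q\rho_1u)$ obey $m_-V=m_++(f,0)$. Multiplying by $\chi_+^{-1}$ and projecting gives
\[
m_-=Q[(f,0)\chi_+^{-1}]\,\chi_-,\qquad m_+=-P[(f,0)\chi_+^{-1}]\,\chi_+.
\]
The choice $f=0$ shows that $D\neq0$. The choice $f=1$, and the second entry of $m_+$ for general $f$, give
\begin{equation}\label{resolvent}
b=-\chi_{12}(-i\infty),\qquad P\rho_1Q(1-H)^{-1}=\chi_{+,22}[P,\chi_{+,12}]-\chi_{+,12}[P,\chi_{+,22}].
\end{equation}
If $\rho_2$ is made proportional to a coupling $\lambda$, then \eqref{trace} gives
\begin{equation}\label{diffid}
\lambda\partial_\lambda\log D=-\tr H(1-H)^{-1}=i\av{\rho_2(\chi_+^{-1}\chi_+')_{12}}.
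\end{equation}

\emph{Lenses.} Following Deift and Zhou \cite{DZ}, open a lens around each interval between stationary points. Take a scalar function $w$ with the jump $w_+=(1-\gamma)w_-$ on $\Omega$. Up to a constant diagonal factor on the left, set $S=\chi\,\mathcal U\,w^{-\sigma_3}$. Here $\mathcal U=1$ outside the lenses, and inside them
\begin{equation}\label{lens}
\mathcal U=\begin{cases}1+\rho_2\sigma_-&\text{above }\Omega^c,\\ 1+\rho_1\sigma_+&\text{below }\Omega^c,\end{cases}\qquad
\mathcal U=\begin{cases}1-\frac{\rho_1}{1-\gamma}\sigma_+&\text{above }\Omega,\\ 1-\frac{\rho_2}{1-\gamma}\sigma_-&\text{below }\Omega.\end{cases}
\end{equation}
Then $S$ has no jump on the real axis. Let $g$ be the continuation of $\rho_1w_+w_-$ into the lenses. With the lens boundaries oriented to the right, the jump of $S$ is $1+g\sigma_+$ where $\rho_1$ decays and $1-\gamma g^{-1}\sigma_-$ where $\rho_2$ decays.

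The entry $(\chi_+^{-1}\chi_+')_{12}$ involves only the second column of $\chi_+$. Up to the constant factor, this column is $w^{-1}S\binom01$ off $\Omega$ and $w_+^{-1}S\binom g1$ on $\Omega$. With $B=S^{-1}S'$ we obtain
\begin{equation}\label{integrand}
\rho_2(\chi_+^{-1}\chi_+')_{12}=\begin{cases}\gamma g^{-1}B_{12}&\text{off }\Omega,\\[2pt]
\dfrac\gamma{1-\gamma}\Big(\dfrac{g'}g+2B_{11}+g^{-1}B_{12}-gB_{21}\Big)&\text{on }\Omega.\end{cases}
\end{equation}

\emph{Model problem.} Take $\theta$ from \eqref{theta}, a constant $0\le\gamma<1$, and $\Omega_0=\{\xi\zeta^m<0\}$. Let $M(\zeta)$ have the jump $V$ on $\mathbb R$ with $\rho_1=e^{-i\theta}$ and $\rho_2=\gamma e^{i\theta}$. For odd $m$ put $\delta=i\xi\mu$ and $w_0=(\xi\zeta)^\delta$. For even $m$ put $\delta=0$, and let $w_0=1$ if $\xi=1$ and $w_0=e^{-\pi\mu\operatorname{sign}\operatorname{Im}\zeta}$ if $\xi=-1$. The lenses are now sectors of small half-angle $\vartheta$ around the two half-axes. We require
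\begin{equation}\label{modelinf}
S_0\equiv M\,\mathcal U\,w_0^{-\sigma_3}=1+S_1\zeta^{-1}+S_2\zeta^{-2}+O(\zeta^{-3}),\qquad\zeta\to\infty .
\end{equation}

This problem has a unique solution. To see this, replace $S_0$ in the unit disc by the entire continuation of $M_+$. The new jumps are piecewise analytic, unimodular and exponentially close to $1$ at infinity, and they satisfy the cyclic condition at the junctions. Such a problem is Fredholm of index zero \cite{Zhou}, so it suffices to exclude a nonzero solution with $M=O(1/\zeta)$. For $\gamma=0$ the jump is triangular and Liouville's theorem does this. For $\gamma>0$ conjugate by $\gamma^{\sigma_3/4}$, after which $V+V^\dagger=2\operatorname{diag}(1-\gamma,1)>0$. Cauchy's theorem gives $0=\int M_+M_-^\dagger d\zeta=\int M_-VM_-^\dagger d\zeta$, hence $M=0$.

The jumps depend analytically on $(s,\gamma)$, and so does the solution. Thus $S_0$ is bounded, and \eqref{modelinf} is uniform and can be differentiated, on compact sets of parameters. We define
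\begin{equation}\label{localdef}
\begin{gathered}
\cA=-i(S_1)_{12},\qquad \cT|_{\gamma=0}=1,\\
\partial_\gamma\log\cT=\int_{\mathbb R}\frac{d\zeta}{2\pi}\bigg[ie^{i\theta}(M_+^{-1}M_+')_{12}-\frac{\mathbf 1_{\Omega_0}}{1-\gamma}\Big(\theta'+\frac{2i\delta}\zeta\mathbf 1_{|\zeta|>1}\Big)\bigg].
\end{gathered}
\end{equation}
The integral converges absolutely by \eqref{integrand}, since $g_0=e^{-i\theta}|\zeta|^{2\delta}$ on the axis and $B_0=S_0^{-1}S_0'=O(\zeta^{-2})$.

\section{Proof of the asymptotic formulas}\label{app:proof}

We find the constant by integrating over a coupling, as was done for the generalized sine kernel in Ref.~\cite{KKMST}.

\emph{Step 1: analytic approximation.} Write $\rho_1=re^{-i\phi}$ with $r=ne^{-Y_+}$. Replace $r,\gamma,\varepsilon$ by their Fourier sums of degree $N=\lceil\ell^{-1/2}\rceil$, keeping $p_j,\ell_j,s_j$ and $\Omega$ fixed. This changes $\rho_{1,2}$ by $O(t^{-\infty})$ in every $C^k$ norm. In the strip $|\operatorname{Im}p|\le2/N$ each derivative of the new $r,\gamma,\varepsilon$ is bounded uniformly in $t$, and $r$ and $1-\gamma$ stay away from zero. Next replace $\gamma$ by $\lambda\gamma$, also in $\mu$ and $\delta_j$. All estimates below are uniform in $0<\lambda\le1$, and a dot denotes $\partial_\lambda$.

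\emph{Step 2: contours.} The lens boundaries leave each $p_j$ as rays at angle $\vartheta$ and become horizontal at $|\operatorname{Im}p|=1/N$. Let $p$ lie in a lens and let $p_j$ be the nearest stationary point. Taylor's formula for $\phi'$, integrated vertically, gives
\begin{equation}
\pm\frac{\operatorname{Im}\phi(p)}{\operatorname{Im}p}\ge ct|p-p_j|^{m_j}-\frac C\ell,
\end{equation}
with the lower sign over $\Omega$. The exponentials in \eqref{lens} are therefore bounded. They are $O(e^{-c|\zeta|^{m_j+1}})$ on the rays and $O(t^{-\infty})$ on the horizontal parts. The same holds for the \emph{inner lenses}, which have half the angle and half the height.

Choose $w(p)=\exp\big(\frac i2\int_\Omega\mu(q)\cot\frac{q-p}2dq\big)$ and normalize $S(+i\infty)=1$. Since $w(+i\infty)w(-i\infty)=1$, we have $b=-S_{12}(-i\infty)$. Let $\mathfrak m=\mu\mathbf 1_\Omega$, whose jump at $p_j$ is $i\delta_j$. On the real axis
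\begin{equation}\label{psi}
g=re^{-i\phi+i\psi},\qquad \psi(p)=-2\int L(q-p)\,d\mathfrak m(q)=\psi_j-2i\delta_j\log|p-p_j|+O(\Delta),
\end{equation}
where $\Delta=|p-p_j|\,(1+|\log|p-p_j||)$ and $\psi_j$ is a real constant. The endpoint expansion of a Cauchy integral likewise gives $w=c_jw_0(\zeta)[1+O(\Delta)]$ near $p_j$, with $c_j^2=e^{i\psi_j}\ell_j^{2\delta_j}$. Put $z_j=\rho_1(p_j)c_j^2$. In the lenses near $p_j$,
\begin{equation}\label{freeze}
g=z_jg_0(\zeta)\,e^{-i(\phi-\phi(p_j)-\theta)}[1+O(\Delta)],\qquad
\phi-\phi(p_j)-\theta=O(\ell_j|\zeta|^{m_j+2}+t^{-\infty}|\zeta|).
\end{equation}

\emph{Step 3: the small norm problem.} In a disc of small fixed radius around $p_j$ let $\Pi_j=z_j^{\sigma_3/2}S_0(\zeta)z_j^{-\sigma_3/2}$, with the local parameters of $p_j$. Set $R=S\Pi_j^{-1}$ in the discs and $R=S$ elsewhere, and denote the jump of $R$ by $1+J$.

On the circles $J=O(\ell_j)$. On the rays up to height $1/N$, \eqref{freeze} gives $|J|\le C\Delta e^{-c|\zeta|}$. On the remaining contours $J=O(t^{-\infty})$. Thus $\|J\|_\infty=O(\ell\log t)$ and $\|J\|_2=O(\ell)$. The contour consists of a bounded number of segments and circles, so its Cauchy operator is uniformly bounded in $L^2$. For large $t$ the Neumann series then gives $R$, and hence $\chi$, with $\|R_--1\|_2=O(\ell)$ and
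\begin{equation}\label{Rint}
R(p)=1+\frac1{4\pi i}\int R_-(q)J(q)\Big(\cot\frac{q-p}2-i\Big)dq .
\end{equation}
Let $p\to-i\infty$. The rays and the term with $R_--1$ contribute $O(\ell^2\log t)$, and the clockwise circles are evaluated by residues. The result is
\begin{equation}\label{bres}
b=\sum_j\ell_jz_j\cA_j+O(\ell^2\log t).
\end{equation}

We also need pointwise bounds. If $p$ stays at a fixed angle from the rays, then $|q-p|\ge c(|q-p_j|+|p-p_j|)$ for $q$ on them. There $J/(q-p_j)$ has $L^1$ norm $O(\ell\log t)$ and $L^2$ norm $O(\ell^{1/2}\log t)$. So \eqref{Rint} gives, in the inner lenses away from the circles,
\begin{equation}\label{Rbounds}
R-1=O(\ell\log t),\qquad R'=O\big(\ell\log t/|p-p_j|\big).
\end{equation}
Repeating the construction with a second radius removes the restriction near the circles. Using a second angle $\vartheta$ extends the first bound to the whole circle $|\zeta|=2$. Hence, for a fixed $d_0>0$, in the inner lenses
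\begin{equation}\label{Bbounds}
B=\Pi_j^{-1}\Pi_j'+O\Big(\frac{\ell\log t}{|p-p_j|}\Big)\ \text{ if }|p-p_j|\le d_0,\qquad B=O(\ell\log t)\ \text{ otherwise}.
\end{equation}

\emph{Step 4: the determinant.} We compare \eqref{diffid} with the model integrals \eqref{localdef} in three parts. Every term carries a factor $\lambda$, which cancels the one on the left of \eqref{diffid}.

(i) Consider $|\zeta|\le1$. The function $\chi_+$ continues analytically to $|\zeta|\le2$ as $\chi_-V$. On $|\zeta|=2$ it equals $[M_++O(\ell\log t)]\rho_1(p_j)^{-\sigma_3/2}$ up to a constant left factor. By Cauchy's estimate this interval contributes the corresponding model integral, up to $O(\ell\log t)$.

(ii) Outside these intervals use \eqref{integrand}. In the term with $B_{11}$, the errors in \eqref{Bbounds} integrate to $O(\ell\log^2t)$. Since $\Pi_j^{-1}\Pi_j'=O(\ell_j|p-p_j|^{-2})$, replacing $\gamma$ by $\gamma(p_j)$ costs $O(\ell\log t)$. Extending the model integral to infinity costs $O(\ell)$.

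(iii) The terms $g^{-1}B_{12}$ and $gB_{21}$ are analytic in the lenses. Move their paths along $|\zeta|=1$ onto that boundary of the inner lens where $g^{-1}$, respectively $g$, decays. Do the same in the model. By \eqref{freeze} and \eqref{Bbounds} the integrands differ by $O(\ell\log t\,e^{-c|\zeta|})|d\zeta|$ on the arcs and rays. The horizontal parts and the tails of the model rays give $O(t^{-\infty})$.

Only the term with $ig'/g=\phi'+ir'/r-\psi'$ remains. Its part $\phi'+ir'/r$ can be extended to all of $\Omega$, because on $|\zeta|\le1$ it matches the subtraction $\theta'$ in \eqref{localdef} up to $O(\ell)$. Let $\Omega_\ell$ be $\Omega$ with the intervals $|p-p_j|<\ell_j$ removed. Then
\begin{equation}
\partial_\lambda\log D=\int_\Omega\dot\mu\Big(\phi'+i\frac{r'}r\Big)dp-\int_{\Omega_\ell}\dot\mu\,\psi'\,dp+\sum_j\partial_\lambda\log\cT_j+O(\ell\log^2t).
\end{equation}
Integrate the second term by parts and use \eqref{psi} at $p_j\pm\ell_j$. Up to $O(\ell\log t)$ it becomes $-2\iint L(p-q)\,d\dot{\mathfrak m}(p)\,d\mathfrak m(q)$, with $L(0)$ read as $\log\ell_j$ at the atom $p_j$. By symmetry this is a total $\lambda$-derivative. Integrating from $\lambda=0$, where $D=1$, we get
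\begin{equation}\label{Dres}
\log D=\int_\Omega\mu\Big(\phi'+i\frac{r'}r\Big)dp-\iint^{*}L\,d\mathfrak m\,d\mathfrak m+\sum_j\big(\delta_j^2\log\ell_j+\log\cT_j\big)+O(\ell\log^2t).
\end{equation}
The star means that the self-interaction of each atom is omitted.

\emph{Step 5: the original data.} By Step 3, $\chi_+$ is bounded on the real axis uniformly in $t$. By \eqref{resolvent}, so is the norm of $(1-H)^{-1}$. Step 1 changed $H$ by $O(t^{-\infty})$ in trace norm, so \eqref{bres} and \eqref{Dres} hold for the original functions.

Now $\nu=\nu_+-i\mathfrak m$ and $Y_+(p)=-2\int L(q-p)\,d\nu_+(q)$. Hence $z_j=n(p_j)e^{-i\phi(p_j)-Y_j}\ell_j^{2\delta_j}$, and \eqref{bres} is \eqref{mainb}. Since $\nu_+$ is a function of $n$, we have $\int\nu_+n'/n\,dp=0$, and therefore
\[
i\int_\Omega\mu\,\frac{r'}r\,dp=-\int\nu\,\frac{n'}n\,dp-2i\iint L\,d\nu_+\,d\mathfrak m .
\]
Adding \eqref{Kdef} to \eqref{Dres}, the three double integrals combine into $\iint^*L\,d\nu\,d\nu$. This gives \eqref{Zdef} and \eqref{mainD}.

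\emph{Uniformity in Theorem~\ref{th4}.} All constants above are locally uniform in $v$ as long as the points stay simple. For the thermal gas it remains to treat small $d_v=\sqrt{1-v^2}$. Here $p_2-p_1\asymp d_v$, $\ell=(td_v)^{-1/2}$ and $\eta\equiv\ell/d_v\asymp\Lambda^{-1/2}$.

The data are analytic in a fixed strip, so no approximation is needed. Take a rhombus as the lens over $\Omega$, a lens of fixed height over its complement, and discs of radius $cd_v$. Then \eqref{psi} and \eqref{freeze} hold with $|p-p_j|/d_v$ in place of $|p-p_j|$ in $\Delta$, and with phase error $O(\eta|\zeta|^3)$. On the circles $J=O(\eta)$. On the lens boundaries outside the discs $|J|\le Ce^{-ct|p-\pi/2|^3}$, because $|\phi'|\asymp t|p-p_1||p-p_2|$.

In the variable $(p-\pi/2)/d_v$ these are the bounds used in Steps 3 and 4, with $\eta$ in place of $\ell$ and $\log(1/\eta)$ in place of $\log t$. The error in \eqref{Dres} is thus $O(\eta\log^2\eta)$, and that in \eqref{bres} is $O(d_v\eta^2|\log\eta|)$. This is the stated remainder.

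\section{Evaluation of the universal factors}\label{app:local}

\emph{Simple point.} Take $m=1$, $\xi=1$, $s=0$ and $\gamma>0$. The matrix $\Psi=Me^{-i\zeta^2\sigma_3/4}$ has the constant jump $V_0=(1+\sigma_+)(1-\gamma\sigma_-)$. By Liouville's theorem
\begin{equation}
\Psi'=\mathsf A\Psi,\qquad \mathsf A=\begin{pmatrix}-i\zeta/2&-\cA\\ \mathsf c&i\zeta/2\end{pmatrix},\qquad \mathsf c=-i(S_1)_{21}.
\end{equation}
Thus $\Psi_{22}''=(i/2-\zeta^2/4-\cA\mathsf c)\Psi_{22}$. The condition $\Psi_{22}\sim\zeta^{-i\mu}e^{i\zeta^2/4}$ forces $\cA\mathsf c=-\mu$ and, in terms of parabolic cylinder functions,
\[
\Psi_{+,22}=e^{\pi\mu/4}D_{-i\mu}(e^{-i\pi/4}\zeta),\qquad \Psi_{-,22}=e^{-3\pi\mu/4}D_{-i\mu}(-e^{-i\pi/4}\zeta).
\]
Likewise $\Psi_{-,11}=e^{\pi\mu/4}D_{i\mu}(e^{i\pi/4}\zeta)$. By the jump relation, the second columns of $\Psi_+$ and $\Psi_-$ have determinant $1$. The Wronskian of $D_\tau(z)$ and $D_\tau(-z)$ is $\sqrt{2\pi}/\Gamma(-\tau)$, so
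\begin{equation}\label{Aval}
\mathsf c=\Psi_{+,22}'\Psi_{-,22}-\Psi_{+,22}\Psi_{-,22}'=-\frac{\sqrt{2\pi}\,e^{-\pi\mu/2-i\pi/4}}{\Gamma(i\mu)},\qquad
\cA=\frac{\Gamma(1+i\mu)}{\sqrt{2\pi}}e^{\pi\mu/2-i\pi/4}.
\end{equation}
The expansion $D_\tau(z)=z^\tau e^{-z^2/4}[1-\tau(\tau-1)/(2z^2)+\dots]$ shows that $S_1$ is off-diagonal and $\tr\sigma_3S_2=-i\mu^2$.

To find $\cT$ we turn the integral in \eqref{localdef} into a contour integral, as is done for isomonodromic tau functions \cite{ILP}. Let the dot now denote $\partial_\gamma$, and put $F=\tr(\mathsf A\dot\Psi\Psi^{-1})$. Since $V_0^{-1}\dot V_0=-\sigma_-$, we have $F_+-F_-=-e^{i\theta}(M_+^{-1}M_+')_{12}$. The first term of \eqref{localdef}, integrated over $[-\varrho,\varrho]$, is therefore $-\frac1{2\pi i}\oint_{|\zeta|=\varrho}F\,d\zeta$.

On this circle $\Psi=S_0e^{\Theta\sigma_3}\mathsf N$, where $\Theta=i\mu\log\zeta-i\zeta^2/4$ and $\mathsf N$ is triangular and constant in each sector. The term with $\dot{\mathsf N}$ is an entry of $B_0$ times a bounded exponential, so it is $O(\zeta^{-2})$. Hence
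\begin{align*}
F&=2\Theta'\dot\Theta+\Theta'\zeta^{-2}\tr\sigma_3(\dot S_2-S_1\dot S_1)+O(\zeta^{-2}\log\zeta)\\
&=\dot\mu\Big(\zeta-\frac{2\mu}\zeta\Big)\log\zeta-\frac1\zeta\Big(\mu\dot\mu-\frac{i\dot\mu}2+i\mu\frac{\dot\cA}\cA\Big)+O(\zeta^{-2}\log\zeta).
\end{align*}
The logarithmic term contributes $-\dot\mu(\varrho^2/2-2\mu\log\varrho)$, which cancels the subtraction in \eqref{localdef} exactly. With \eqref{Aval} the rest gives
\begin{equation}
\frac{d\log\cT}{d\mu}=\mu-\frac i2+\frac{i\pi\mu}2-\mu\frac{\Gamma'(1+i\mu)}{\Gamma(1+i\mu)}.
\end{equation}
Since $\frac d{dz}\log\mathsf G(1+z)=\frac12\log2\pi-\frac12-z+z\frac{\Gamma'(1+z)}{\Gamma(1+z)}$, we get $\cT=\mathsf G(1+i\mu)(2\pi)^{-i\mu/2}e^{i\pi\mu^2/4}$.

For $s\ne0$ the solution is $e^{is^2\sigma_3/4}M(\zeta+s)e^{-is^2\sigma_3/4}$. This multiplies $\cA$ by $e^{is^2/2}$. It also shifts the subtraction by $\dot\mu\int_{-s}^0\theta'd\zeta=\dot\mu s^2/2$, which multiplies $\cT$ by $e^{-\mu s^2/2}$. Finally, $M(\zeta)\to\overline{M(-\bar\zeta)}$ reverses $\xi$ and conjugates $\cT$ and $\cA$. This proves \eqref{simple}.

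\emph{Even order.} As $\cT$ and $\cA$ are universal, one example determines them. Take $n=1/2$, so that $Y_+=0$ and $\gamma=\sin^2\frac{\pi\kappa}2$ ranges over $(0,1)$. Take $\varepsilon'=v-(1-\cos p)^{m/2}$ and $\varepsilon(0)=0$, with $v$ fixed by periodicity. The only stationary point is $p=0$, with $\xi=1$, and $\Omega$ is empty. By \eqref{bres} and \eqref{Dres}, $D\to\cT$ and $2b/\ell\to\cA$ when $\ell(x-vt)\to s$.

On the other hand $H=\gamma\mathsf E^2$, where $\mathsf E$ is the Hankel matrix $(e_{j+k+1})_{j,k\ge0}$ with $e_k=\av{e^{-i\phi-ikp}}$, and $\|\mathsf E\|\le1$. On the line $\operatorname{Im}p=-\ell$ we have $|e^{-i\phi}|\le Ce^{-c|\operatorname{Re}p/\ell|^m}$. Shifting the contour there gives $|e_k|\le C\ell e^{-k\ell}$, and $e_k/\ell\to\mathrm{Ai}_m(s+y)$ as $k\ell\to y$.

Regard $\mathsf E$ as a step kernel of mesh $\ell$. By dominated convergence it tends to $\hat A$ in Hilbert--Schmidt norm. Passing to the limit in $D$ and in $b=\av{\rho_1}+\av{\rho_1(1-H)^{-1}H1}$ gives \eqref{even} for $\xi=1$. The reflection \eqref{mirror} sends $(\xi,s)$ to $(-\xi,-s)$ and preserves all other factors in \eqref{mainD} and \eqref{mainb}. This gives the case $\xi=-1$ and completes the proof of Theorem~\ref{th2}.

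\end{document}
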